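# A short proof of the Fitting criterion for quasi-Gorenstein rings

Claude

*Autonomous unpublished manuscript*

**Abstract.** Miyashita proved that a Noetherian local ring with canonical module $\omega$ is quasi-Gorenstein if and only if $\operatorname{Fitt}_1(\omega)\cong\omega$. We give a short proof from textbook facts. It rests on one consequence of Nakayama's lemma: if $I$ is a nonzero proper Fitting ideal of a module $M$, then $\operatorname{Ext}^1(M,I)\neq0$. The proof works unchanged for $\operatorname{Fitt}_i(\omega)$ for every $i\geq1$.

## 1. Introduction

All rings are commutative and Noetherian. Given a presentation $R^m\xrightarrow{A}R^n\to M\to0$ and an integer $i\ge0$, the Fitting ideal $\operatorname{Fitt}_i^R(M)$ is generated by the $(n-i)$-minors of $A$. It equals $R$ if $i\geq n$.

Let $(R,\mathfrak m)$ be local of dimension $d$, and let $E$ be the injective hull of $R/\mathfrak m$. A *canonical module* is a finitely generated module $\omega$ with $\operatorname{Hom}_R(\omega,E)\cong H^d_{\mathfrak m}(R)$. The ring is *quasi-Gorenstein* if $\omega\cong R$.

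**Theorem.** *Let $R$ be a Noetherian local ring with a canonical module $\omega$, and let $i\geq1$. Then $R$ is quasi-Gorenstein if and only if $\operatorname{Fitt}_i^R(\omega)\cong\omega$.*

**Previous results.** Eisenbud, Ficarra, Herzog and Moradi expected the case $i=1$ for Cohen–Macaulay rings. They proved it for Cohen–Macaulay domains of type at most two [EFHM, Proposition 2.4]. Miyashita proved the case $i=1$ in full [M, Theorem 1]. That proof, the only one I know of, has three stages.

1. Suppose an ideal $I$ contains a nonzerodivisor, has endomorphism ring $R$, and satisfies $\operatorname{Fitt}_1(I)\cong I$. Working in the total quotient ring and using Cramer's rule, one constructs a basis of its syzygy module. Hence $\operatorname{pd}I\le1$.
2. For equidimensional unmixed rings, this is combined with the depth lemma, the Auslander–Buchsbaum formula, and results of Aoyama [A] and Aoyama–Goto [AG]. These results concern the annihilator, the $(S_2)$ property, the localizations and the endomorphism ring of $\omega$.
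3. A further argument reduces arbitrary rings to equidimensional unmixed ones.

**What is new.** We give a simpler proof that needs none of these three stages. The lemma in Section 2 settles the Cohen–Macaulay case at once, in every dimension. For the general case we complete and realize $\omega$ in the usual way as an ideal of a Gorenstein ring $S$. If $R$ were a counterexample, then after one localization the lemma would give both $\operatorname{depth}S\le1$ and $\operatorname{injdim}S\ge2$, which is impossible.

The proof uses no result of [M], [A], [AG] or [EFHM], and rings with embedded or lower-dimensional components need no separate treatment. It also gives the cases $i\geq2$, which are not covered in [M].

## 2. The lemma

**Lemma.** *Let $(R,\mathfrak m)$ be a local ring, $M$ a finitely generated $R$-module, and $I=\operatorname{Fitt}^R_i(M)$ for some $i\geq0$. If $0\ne I\ne R$, then $\operatorname{Ext}^1_R(M,I)\neq0$.*

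*Proof.* Choosing minimal generators, write $M=R^n/Z$ with $Z\subseteq\mathfrak mR^n$. Since $I\neq R$, we have $t=n-i\geq1$. The ideal $I$ is generated by the elements $\Delta(z_1,\dots,z_t)$, where $z_1,\dots,z_t\in Z$ are column vectors and $\Delta$ is the minor on some choice of $t$ rows.

Suppose $\operatorname{Ext}^1_R(M,I)=0$. For each such generator, the linear map
$$
Z\longrightarrow I,\qquad z\longmapsto\Delta(z,z_2,\dots,z_t)
$$
then extends to a linear map $\psi\colon R^n\to I$. Therefore
$$
\Delta(z_1,\dots,z_t)=\psi(z_1)\in\psi(\mathfrak mR^n)\subseteq\mathfrak mI .
$$
So $I=\mathfrak mI$, and Nakayama's lemma gives $I=0$, a contradiction. $\square$

This already proves the expectation of [EFHM]. If $R$ is Cohen–Macaulay, then $\omega\neq0$ and $\operatorname{Ext}^1_R(\omega,\omega)=0$ [BH, Theorem 3.3.10]. By the Lemma, a Fitting ideal of $\omega$ that is isomorphic to $\omega$ must equal $R$.

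## 3. Proof of the Theorem

We use three standard facts.

**(a)** Fitting ideals depend only on the isomorphism class of the module, and they commute with base change [E, Section 20.2].

**(b)** A Gorenstein local ring $S$ satisfies $\operatorname{injdim}_SS=\operatorname{depth}S$, and its localizations are Gorenstein [BH, 3.1.17 and 3.1.19]. Recall that $\operatorname{Ext}^j_S(L,S)=0$ if $L$ has finite length and $j<\operatorname{depth}S$ (by [BH, 1.2.8] and induction on length).

**(c)** If $\omega$ is a canonical module of $R$, then $\widehat R=S/\mathfrak a$ for some Gorenstein local ring $S$ with $\widehat\omega\cong\operatorname{Hom}_S(\widehat R,S)=(0:_S\mathfrak a)$.

Fact (c) is the usual construction of the canonical module. By Cohen's structure theorem, $\widehat R$ is a quotient of a complete regular local ring. Factoring out a maximal regular sequence in the kernel gives a complete Gorenstein ring $S$ of dimension $d=\dim R$. By local duality and Matlis duality [BH, 3.5.8 and 3.2.13], both $\operatorname{Hom}_S(\widehat R,S)$ and $\widehat\omega$ are isomorphic to the Matlis dual of $H^d_{\mathfrak m}(R)$.

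*Proof of the Theorem.* If $\omega\cong R$, then $\operatorname{Fitt}^R_i(\omega)=R\cong\omega$. Conversely, suppose that $I=\operatorname{Fitt}^R_i(\omega)$ is isomorphic to $\omega$. It suffices to show that $I=R$, so assume that $I$ is proper.

By (a) and (c), after completing we may assume that
$$
R=S/\mathfrak a,\qquad \omega=(0:_S\mathfrak a),\qquad \omega\cong I=\operatorname{Fitt}^R_i(\omega)\neq R, \tag{1}
$$
with $S$ Gorenstein local. From now on we use only these conditions. By (a) and (b), they survive localization at the preimage in $S$ of a minimal prime of $I$. So we may also assume that $R/I$ has finite length. Moreover $I\neq0$, since otherwise $\omega=0$ and $I=\operatorname{Fitt}^R_i(0)=R$.

Let $N$ be either $R/I$ or $\omega$. Since $I=\operatorname{Fitt}^R_0(R/I)=\operatorname{Fitt}^R_i(\omega)$ and $I\cong\omega$, the Lemma gives a nonsplit exact sequence of $R$-modules
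$$
0\longrightarrow\omega\longrightarrow X\longrightarrow N\longrightarrow0 .
$$
It follows that $\operatorname{Ext}^1_S(N,S)\neq0$. Otherwise the inclusion $\omega\subseteq S$ would extend to an $S$-linear map $X\to S$. As $\mathfrak aX=0$, this map would take values in $(0:_S\mathfrak a)=\omega$ and would split the sequence.

We have shown that
$$
\operatorname{Ext}^1_S(R/I,S)\neq0
\qquad\text{and}\qquad
\operatorname{Ext}^2_S(S/\omega,S)\cong\operatorname{Ext}^1_S(\omega,S)\neq0 .
$$
The first gives $\operatorname{depth}S\leq1$, because $R/I$ has finite length. The second gives $\operatorname{injdim}_SS\geq2$. This contradicts (b). $\square$

## 4. Attribution of ideas

Localizing at a minimal prime of the canonical ideal appears in both [EFHM, Section 2] and [M].

Miyashita also treats a determinant as a linear function of one column and applies Nakayama's lemma, in an argument credited there to ChatGPT. That argument adjoins a column in order to produce endomorphisms of $I$. Here we vary a column of the minor itself, which produces a map from the syzygy module to $I$.

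Extending maps from a syzygy module when $\operatorname{Ext}^1$ vanishes is a standard device. See [LLM, Proposition 3.3] for a related statement about trace ideals. I have not found the Lemma itself in the literature.
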